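\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\bS}{\overline\Sigma}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Three or more primaries]{The contact geometry of restricted problems with three or more primaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the regularized circular restricted four-body problem, planar or spatial, is of contact type below and slightly above its first critical value, for all masses. The main tool is a criterion for any number of primaries in any position, which we derive from the Harnack inequality. We also construct relative equilibria for which a compact regular energy hypersurface is not of contact type.
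\end{abstract}
\maketitle

\section{Introduction}

To study a Hamiltonian flow with holomorphic curves one needs a convexity condition on the energy hypersurface, and the usual one is the contact condition. Albers, Frauenfelder, van Koert and Paternain \cite{AFKP} verified it for the bounded components of the regularized planar circular restricted three-body problem, at energies below and slightly above the first critical value. Cho, Jung and Kim \cite{CJK} did the same for the spatial problem. After work of Liu and Salom\~ao on special mass ratios \cite{LS1,LS2}, it was shown in \cite{Bir} that every compact regular level of the planar problem is of contact type. On certain noncompact levels of higher energy Nicholls \cite{Ni} found obstructions.

These results concern two primaries, and their proofs exploit the line through the primaries. For three primaries in a triangle, the only result we know is Aydin's theorem \cite{Ay} on Hill's approximation, the limit in which the satellite stays near a primary of vanishing mass. In this paper we extend the theorem of \cite{AFKP} to the full restricted four-body problem and to a large class of problems with arbitrarily many primaries. We also show that the theorem of \cite{Bir} becomes false when more primaries are allowed.

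Consider $N$ primaries $a_1,\dots,a_N\in\R^2$ of positive masses $m_1,\dots,m_N$, at rest in a uniformly rotating frame. They form a \emph{relative equilibrium} if this motion solves Newton's equations. For $N=3$ this means that they are either collinear (Euler) or the vertices of an equilateral triangle (Lagrange), and the resulting problem is the \emph{circular restricted four-body problem}. A massless satellite moves in $\R^n$, where $n=2$ or $n=3$. At energy $c$ it is confined to the Hill's region $\{U\le c\}$ of the effective potential $U$. We regard the primaries as points of this region. We denote the least critical value of $U$ by $c_1$.

If $c$ is a regular value and $\K$ is a bounded component of the Hill's region, then Moser's regularization turns the energy hypersurface over $\K$ into a closed manifold $\bS$. The symplectic form extends to a closed two-form $\omega$ on $\bS$ with one-dimensional kernel.

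\begin{Definition}
We say that $\bS$, or $\K$, is of \emph{contact type} if there is a contact form $\alpha$ on $\bS$ with $d\alpha=\omega$.
\end{Definition}

All three theorems below hold for both the planar and the spatial problem.

\medskip\noindent\textbf{Theorem A.} \emph{Consider the circular restricted four-body problem with arbitrary positive masses, and let $c$ be a regular value.
\begin{enumerate}
\item[(i)] Every bounded component of the Hill's region that contains exactly one primary is of contact type. This covers all bounded components when $c<c_1$.
\item[(ii)] There is $\epsilon>0$, depending on the masses, such that all bounded components are of contact type when $c<c_1+\epsilon$.
\end{enumerate}}
\medskip

Part (i) reaches beyond $c_1$: the component of a light primary stays of contact type until it merges with another component. The substance of Theorem~A is the Lagrange case, since the argument of \cite{Bir} carries over to collinear primaries. We deduce the Lagrange case from a general criterion.

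\begin{Definition}
A \emph{barrier} for the primary $a_i$ at level $c$ is a circle in $\R^2$ centered at $a_i$ on which $U\ge c$, and whose closed disk contains no other primary. It is \emph{strict} if $U>c$ on it.
\end{Definition}

\noindent\textbf{Theorem B.} \emph{Let the number, masses and positions of the primaries be arbitrary.
\begin{enumerate}
\item[(i)] If $a_i$ has a strict barrier at level $c$, then the component containing $a_i$ is bounded, and $\bS$ is a fiberwise starshaped hypersurface in $T^*S^n$. In particular it is of restricted contact type and contactomorphic to the unit cotangent bundle of $S^n$.
\item[(ii)] Let $\K$ be a bounded component at level $c_0$. Suppose that each primary in $\K$ has a barrier at level $c_0$ and that the critical points of $U$ in $\K$ are nondegenerate. Then for all $c>c_0$ close to $c_0$ the component containing $\K$ is bounded and of contact type.
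\end{enumerate}}

\begin{Remark}
For two primaries, the circles through the first Lagrange point are barriers at level $c_1$ by \cite[Lemma 5.2]{AFKP}. So Theorem~B contains the main theorems of \cite{AFKP,CJK}. We take both this circle and the Liouville vector field from \cite{AFKP}. The new point is that the barrier alone forces transversality, by the Harnack inequality, whatever masses lie outside it.
\end{Remark}

\begin{Remark}
Theorem~B gives an explicit range of energies for every relative equilibrium. Put $r_{ij}=|a_i-a_j|$ and $U_i=U+m_i/|q-a_i|$, so that $\nabla U_i(a_i)=0$. By the Legendre expansion of $U_i$, the circle of radius $d<\min_{j\neq i}r_{ij}$ is a strict barrier whenever
\[
c<U_i(a_i)-\frac{m_i}{d}-\frac{d^2}{2}-\sum_{j\ne i}\frac{m_jd^2}{r_{ij}^2(r_{ij}-d)} .
\]
For $N=2$ the best choice of $d$ gives exactly $c<c_1$.
\end{Remark}

In view of \cite{Bir}, one would most like to prove that all compact regular levels are of contact type for every relative equilibrium. This is false. A \emph{spiderweb} (see \cite{HR}) consists of the intersection points of $k\ge2$ equally spaced rays from the origin with finitely many circles about the origin. The masses on each circle are equal, and there may be a further mass at the origin.

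\medskip\noindent\textbf{Theorem C.} \emph{
\begin{enumerate}
\item[(i)] For every spiderweb and every regular value, each bounded component that contains exactly one primary is of contact type. This covers all bounded components when $c<c_1$.
\item[(ii)] For every sufficiently large $k$ there is a spiderweb relative equilibrium of $2k+1$ primaries and an open interval of regular values at which some bounded component is not of contact type.
\end{enumerate}}

\begin{Remark}
Two questions remain open here. We do not know whether all bounded components in the Lagrange case are of contact type; those containing two or three primaries are treated only slightly above the energy at which the first of them appears. Nor do we know whether the contact condition holds up to $c_1$ for every relative equilibrium.
\end{Remark}

Every Reeb flow on a closed three-manifold has at least two geometrically distinct closed orbits \cite{CH}. This gives the following application.

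\begin{Corollary}
Each regularized planar hypersurface that is of contact type by Theorem~A, B or C(i) carries at least two geometrically distinct periodic orbits.
\end{Corollary}

\section{Elements of contact geometry}

Let $\omega$ be a closed two-form on a closed connected manifold $M$ of odd dimension. Assume that its kernel is spanned by a nowhere vanishing vector field $X$, and let $\beta$ be a primitive of $\omega$. A primitive $\alpha$ of $\omega$ is a contact form exactly when $\alpha(X)$ has no zeros. The next two lemmas are standard and go back to Sullivan \cite{Su} and McDuff \cite{McD}.

\begin{Lemma}\label{average}
Suppose that for some $T>0$ the integral of $\beta$ over every orbit segment of duration $T$ is positive. Then $\omega$ has a primitive which is a contact form.
\end{Lemma}

\begin{proof}
The flow $\phi_t$ of $X$ preserves $\omega$. Hence $\alpha=\frac1T\int_0^T\phi_t^*\beta\,dt$ satisfies $d\alpha=\omega$, and $\alpha(X)>0$ by assumption.
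\end{proof}

\begin{Lemma}\label{obstruct}
Suppose that $\gamma_\pm$ are closed orbits which are torsion in $H_1(M)$, with $\int_{\gamma_-}\beta<0<\int_{\gamma_+}\beta$. Then no primitive of $\omega$ is a contact form.
\end{Lemma}

\begin{proof}
All primitives $\alpha$ have the same integral over a torsion cycle, so $\alpha(X)$ takes both signs.
\end{proof}

\section{The circular restricted $(N+1)$-body problem}

We normalize the angular velocity to $1$ and identify $\R^2$ with $\R^2\times\{0\}\subset\R^3$. The Hamiltonian is
\[
H=\tfrac12|p|^2+p_1q_2-p_2q_1-\sum_i\frac{m_i}{|q-a_i|}=\tfrac12|v|^2+U(q),
\]
where $v=\dot q=(p_1+q_2,\,p_2-q_1,\,p_3)$ and
\[
U(q)=-\tfrac12(q_1^2+q_2^2)-\sum_i\frac{m_i}{|q-a_i|}.
\]
The planar problem is the invariant subsystem $q_3=p_3=0$. We write $\lambda=p\cdot dq$ and $\omega=d\lambda$.

Put $S=\sum_i m_i|q-a_i|^{-3}$. Away from the primaries,
\begin{equation}\label{laplace}
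\Delta_{\R^3}U=-2,\qquad \partial_{q_3}U=q_3S,\qquad \Delta_{\R^2}U=-2-S\ \text{ on }\R^2 .
\end{equation}
Thus all critical points lie in the plane, and vertical projection matches the components of the spatial and planar Hill's regions. It also matches the bounded ones, because any point of the plane with $-\frac12|q|^2\le c$ is joined to infinity inside the planar region.

By \eqref{laplace}, $U$ has no local minimum away from the primaries. So every bounded component of $\{U\le c\}$ or of $\{U<c\}$ contains a primary. For $c<c_1$ a bounded component contains exactly one. Indeed, the flow of $-\nabla U$ carries each of its points to a primary, and the basins of the primaries are open and disjoint.

Let $(x,y,z)$ be coordinates obtained from $q$ by a translation and a rotation of the plane. The equations of motion are
\[
\ddot x=2\dot y-U_x,\qquad \ddot y=-2\dot x-U_y,\qquad \ddot z=-U_z .
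\]
We have $\lambda(X_H)=|v|^2+q_1v_2-q_2v_1$, and $q_1dq_2-q_2dq_1+2y\,dx=dP$ for a polynomial $P(q)$. Since $\frac{d}{dt}(y\dot y)=\dot y^2-2y\dot x-yU_y$, it follows that
\begin{equation}\label{virial}
\lambda(X_H)=\dot x^2+\dot z^2+yU_y+\tfrac{d}{dt}\big(P+y\dot y\big).
\end{equation}

\section{Moser regularization}\label{sec:moser}

We recall the construction of \cite{Mo} at a primary $a$ of mass $m$. Put $\mathbf x=-p$ and $\mathbf y=q-a$, and embed $T^*\R^n$ in
\[
T^*S^n=\{(\xi,\eta)\in\R^{n+1}\times\R^{n+1}:|\xi|=1,\ \xi\cdot\eta=0\}
\]
by stereographic projection. With $\xi=(\xi_0,\vec\xi)$ and $\eta=(\eta_0,\vec\eta)$, this reads
\[
\mathbf x=\frac{\vec\xi}{1-\xi_0},\qquad \mathbf y=(1-\xi_0)\vec\eta+\eta_0\vec\xi .
\]
The canonical one-form of $T^*S^n$ becomes $\lambda_a=-(q-a)\cdot dp$, and its Liouville vector field $\eta\partial_\eta$ becomes $(q-a)\partial_q$. Moreover
\[
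|\mathbf y|=(1-\xi_0)|\eta|,\quad |\mathbf y|\,\mathbf x=|\eta|\vec\xi,\quad |\mathbf y||\mathbf x|^2=(1+\xi_0)|\eta|,\quad \mathbf x\cdot\mathbf y=\eta_0 .
\]
Hence $K=|q-a|(H-c)$ extends smoothly, away from the zero section, across the fiber $\xi_0=1$. On this fiber $K=|\eta|-m$. The level $K=0$ therefore acquires a \emph{collision sphere} $\{\xi_0=1,\ |\eta|=m\}$, on which
\begin{equation}\label{collision}
\lambda_a(X_K)=\eta\partial_\eta K=m>0 .
\end{equation}

Adding one collision sphere for each primary in $\K$ gives $\bS$. The form $\lambda=\lambda_a-d\eta_0$ extends smoothly to $\bS$. The kernel of $\omega$ is spanned by a smooth vector field $\overline X$ which is a positive multiple of $X_H$ off the collision spheres. We take $\overline X=X_K$ near each primary, and $\overline X=X_H$ outside small neighborhoods of the primaries. Collisions are isolated along each orbit.

\begin{Lemma}\label{nonneg}
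Suppose that $\lambda(X_H)=Q+\dot G$ off the collision spheres. Assume that $G$ extends continuously to $\bS$, and that $Q\ge0$ does not vanish identically on any orbit arc. Then $\bS$ is of contact type.
\end{Lemma}

\begin{proof}
Let $\gamma$ be an orbit segment of $\overline X$ of duration $1$. The quantity $\int_\gamma\lambda-G(\gamma(1))+G(\gamma(0))$ is positive and depends continuously on $\gamma(0)$, so it is at least some $b>0$. A segment of integer duration $T$ thus has action at least $bT-2\max|G|$, and Lemma~\ref{average} applies.
\end{proof}

\begin{Lemma}\label{torsion}
In the planar problem, let $D\subset\K$ be a closed disk centered at a primary $a$, containing no other primary, on which $U<c$. Then every loop in $\bS$ lying over $D\setminus\{a\}$ is torsion in $H_1(\bS)$.
\end{Lemma}

\begin{proof}
Shrink $q-a$ radially while keeping the direction of $v$. This moves the loop into a tubular neighborhood of the collision circle, so the loop is homologous to a multiple of that circle.

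Now fix $q$ close to $a$ and consider the circle of velocities over $q$. From $\vec\eta=\frac12(1+|\mathbf x|^2)\mathbf y-(\mathbf x\cdot\mathbf y)\mathbf x$ we see that $\vec\eta$ turns twice when $\mathbf x$ turns once. So this circle is homologous to twice the collision circle. It is also contractible, as one sees by moving $q$ to the boundary of $\K$.
\end{proof}

\section{Inside a barrier}

In this section $a$ is a primary of mass $m$ with a barrier of radius $d$ at level $c$. We write $\rho=|q-a|$, and $B\subset\R^3$ is the open ball $\rho<d$. The key estimate is the following.

\begin{Proposition}\label{harnack}
We have $U\ge c$ on $\partial B$, with strict inequality if the barrier is strict. At every point of $B\setminus\{a\}$ where $U\le c$,
\[
\frac{\partial U}{\partial\rho}\ \ge\ \frac{c-U}{d-\rho}+(d-\rho).
\]
In particular $\partial_\rho U>0$ and $\partial_\rho U\ge2\sqrt{c-U}$ at such points.
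\end{Proposition}

\begin{proof}
\textbf{Step 1:} \emph{The minimum of $U$ on $\partial B$ is attained on the barrier.}

Let $\bar q$ be the projection of $q\in\partial B$ to the plane. For every other primary,
\[
|q-a_j|^2=d^2-2(\bar q-a)\cdot(a_j-a)+|a_j-a|^2
\]
is a positive affine function of $\bar q$. Hence $-U|_{\partial B}$ is a convex function of $\bar q$ on the disk $|\bar q-a|\le d$. It attains its maximum on the boundary of this disk.

\smallskip
\textbf{Step 2:} \emph{Put $\kappa=\frac1{d-\rho}+\frac1\rho$. Every harmonic function $h\ge0$ on $\overline B$ satisfies $\partial_\rho h+\kappa h\ge0$.}

It suffices to check this for the Poisson kernels $h=(d^2-\rho^2)|q-\zeta|^{-3}$ with $\zeta\in\partial B$. Since $|q-\zeta|\le d+\rho$,
\[
\partial_\rho\log|q-\zeta|=\frac1{2\rho}\Big(1-\frac{d^2-\rho^2}{|q-\zeta|^2}\Big)\le\frac1{d+\rho}.
\]
Therefore $-\partial_\rho\log h\le\frac1{d-\rho}+\frac2{d+\rho}\le\kappa$.

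\smallskip
\textbf{Step 3:} \emph{Proof of the estimate.}

Put $G=m\big(\frac1\rho-\frac1d\big)$ and $\tau=\frac13(d^2-\rho^2)$, and define $h$ by
\[
U-c=h-G+\tau .
\]
By \eqref{laplace}, $h$ is harmonic on $\overline B$, including at $a$. By Step~1 it is nonnegative on $\partial B$, and hence on $B$. Since $\partial_\rho G+\kappa G=0$, Step~2 gives
\[
\partial_\rho U+\kappa(U-c)\ \ge\ \partial_\rho\tau+\kappa\tau=\frac{(d-\rho)(d+2\rho)}{3\rho}\ \ge\ d-\rho .
\]
As $\kappa\ge1/(d-\rho)$, the estimate follows wherever $U\le c$.
\end{proof}

We call $O=\{U<c\}\cap B$ the \emph{lobe} of $a$. In the planar problem we intersect it with $\R^2$.

\begin{Corollary}\label{lobe}
The lobe is starshaped about $a$ and is a component of $\{U<c\}$. Every critical point of $U$ in $\overline O$ lies on the barrier and minimizes $U$ there. Except at equilibria, $\lambda_a(\overline X)>0$ on the regularized level $c$ over $\overline O$.
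\end{Corollary}

\begin{proof}
The first two assertions follow at once from Proposition~\ref{harnack}. For the third we compute
\[
\lambda_a(X_H)=(q-a)\cdot\partial_qH\ \ge\ \rho\,(\partial_\rho U-|v|).
\]
Inside $B$ this is positive, because $|v|=\sqrt{2(c-U)}\le\partial_\rho U/\sqrt2$. At a regular point of $U$ in $\overline O\cap\partial B$ we have $v=0$, and $\nabla U$ is normal to $\partial B$. It points outward, since $\partial_\rho U>0$ on $O$. On the collision sphere we use \eqref{collision}.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
For a strict barrier, the component of $a$ is $\overline O\subset B$, and it contains no critical point. Fix $p$ and a ray $q=a+\rho e$. Along this ray $H\to-\infty$ as $\rho\to0$, while $H\ge U>c$ at $\rho=d$. By Corollary~\ref{lobe}, $\partial_\rho H>0$ wherever $H=c$. So the ray meets the hypersurface exactly once, and transversally. The same holds in the fiber $\xi_0=1$ by \eqref{collision}.
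\end{proof}

\section{Connected sum}

We now prove Theorem~B(ii). The interpolation in \cite{AFKP} uses the explicit form of the Hamiltonian at the first Lagrange point. We replace it by an estimate along orbits, which applies to any number of necks in any position.

Let $O_i$ be the lobes at level $c_0$ of the primaries $a_i\in\K$, and write $\lambda_i=\lambda_{a_i}$. Every bounded component of $\{U<c_0\}$ contains a primary, so $\K=\bigcup\overline O_i$. Two of these closures can meet only in critical points. Since the critical points are nondegenerate, $\K$ is isolated in the Hill's region. Hence for $c>c_0$ close to $c_0$ the component $\K_c\supset\K$ is bounded and regular, and it shrinks to $\K$ as $c\downarrow c_0$. We denote the regularized hypersurface over it by $\bS_c$.

\subsection{A primitive near each neck}
Let $\ell\in\K$ be a critical point. It minimizes $U$ on a barrier, and the planar Hessian has negative trace. So in suitable coordinates centered at $\ell$,
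\[
U=c_0+\tfrac12(-Ax^2+By^2+Cz^2)+\text{higher order terms},\qquad A,B,C>0 .
\]
We regard the velocities as functions on phase space, and for small $s>0$ we set
\[
\lambda_\ell=\lambda-d(P+y\dot y)+d\big(s\,y\dot y+s^2x\dot x-s\,z\dot z\big).
\]
By \eqref{virial}, the Taylor expansion of $\lambda_\ell(X_H)$ at the equilibrium begins with
\begin{align*}
&\big[(1+s^2)\dot x^2-2s\,y\dot x+(1-s)By^2\big]+\big[s\dot y^2+2s^2x\dot y+s^2Ax^2\big]\\
&\qquad+\big[(1-s)\dot z^2+sCz^2\big].
\end{align*}
Each bracket is positive definite for small $s$. We fix such an $s$. Then $\lambda_\ell(X_H)>0$ in a punctured neighborhood of the equilibrium.

Let $N_\ell(\delta)$ be the open ball of radius $\delta$ about $\ell$. Fix $\delta_0$ so small that the balls $N_\ell(2\delta_0)$ are disjoint, and that the following two properties hold.
\begin{itemize}
\item For all $c>c_0$ close to $c_0$, we have $\lambda_\ell(X_H)>0$ on $\bS_c$ over $\overline{N_\ell(\delta_0)}$.
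\item The set $\K\cap N_\ell(\delta_0)\setminus\{\ell\}$ consists of two cones, one in $\{x>0\}$ and one in $\{x<0\}$. Each lies in the closure of a single lobe, say $O_{i_+}$ and $O_{i_-}$.
\end{itemize}
Write $\lambda_{i_\pm}-\lambda_\ell=dE_\pm$, where $E_\pm$ vanishes at the equilibrium.

\subsection{Joining the primitives}
Let $0<\delta<\delta_0/2$; we fix $\delta$ below. Once $\delta$ is fixed, the following statements hold for all $c>c_0$ sufficiently close to $c_0$.
\begin{enumerate}
\item The set $\K_c\setminus\bigcup_\ell N_\ell(\delta/2)$ is a disjoint union of compact sets $A_i$, with $A_i$ close to $\overline O_i$, and $\lambda_i(\overline X)>0$ over $A_i$. This follows from Corollary~\ref{lobe} by compactness.
\item An orbit arc crossing a shell $\delta_0/2\le|q-\ell|\le\delta_0$ has $\lambda_i$-action at least $b_0>0$, where $b_0$ does not depend on $\delta$. Indeed, over the shell the speed is bounded above and $\lambda_i(X_H)$ is bounded below.
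\item Over $\overline{N_\ell(\delta)}$ we have $|v|=O(\delta)$. Hence $|E_\pm|\le b_1\delta$ there, where $b_1$ does not depend on $\delta$.
\end{enumerate}
Choose $\delta$ with $4b_1\delta\le b_0$, and then fix such a $c$.

Let $\chi(|q-\ell|)$ be a cutoff function with values in $[0,1]$ which vanishes on $N_\ell(\delta/2)$ and equals $1$ outside $N_\ell(\delta)$. We define a smooth primitive $\beta$ of $\omega$ on $\bS_c$ by
\[
\beta=\begin{cases}\lambda_i&\text{over }A_i\setminus\bigcup_\ell N_\ell(\delta),\\ \lambda_\ell+d(\chi E_\pm)&\text{over }N_\ell(\delta_0)\cap\{\pm x\ge0\}.\end{cases}
\]
Let $b>0$ be a lower bound for $\lambda_i(\overline X)$ over $A_i$ and for $\lambda_\ell(\overline X)$ over $\overline{N_\ell(\delta_0)}$.

Take an orbit segment $\gamma$ of duration $T$. Consider a maximal time interval during which $\gamma$ stays over some $N_\ell(\delta_0)$, and suppose that $\gamma$ reaches $\overline{N_\ell(\delta)}$ in this interval. We call the subinterval between the first and the last such time a \emph{visit}. Suppose that there are $j$ visits, of total duration $T'$.

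By (3), the visits contribute at least $bT'-2jb_1\delta$ to $\int_\gamma\beta$. Outside the visits, $\beta$ is one of the forms $\lambda_i$. So the rest of $\gamma$ contributes at least $b(T-T')$. By (2) it also contributes at least $(j-1)b_0$, because a shell is crossed between any two visits. Taking the mean of these two bounds, we obtain
\[
\int_\gamma\beta\ \ge\ bT'-2jb_1\delta+\tfrac12b(T-T')+\tfrac12(j-1)b_0\ \ge\ \tfrac12(bT-b_0).
\]
This is positive for large $T$, and Lemma~\ref{average} completes the proof of Theorem~B. \hfill$\square$

\section{The restricted four-body problem}

\subsection{Euler's configuration}
The following argument is the one given in \cite{Bir} for two primaries. We include it because it settles the Euler case of Theorem~A.

\begin{Proposition}
If all primaries lie on a line through the origin, then at a regular value every bounded component is of contact type.
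\end{Proposition}

\begin{proof}
Take the line as the $x$-axis, so that $U_y=y(S-1)$. The function $S$ decreases as $|y|$ grows. If $S\le1$ at a point of $\K$, then $U$ decreases along a half-line starting there, and $\K$ is unbounded. Hence $S>1$ on $\K$.

In \eqref{virial}, the function $Q=\dot x^2+\dot z^2+(S-1)y^2$ is therefore nonnegative. It vanishes along an arc only at an equilibrium. The function $P+y\dot y$ is continuous at collisions, since $|v|=O(|q-a_i|^{-1/2})$. Now apply Lemma~\ref{nonneg}.
\end{proof}

\subsection{Lagrange's configuration}
After scaling, the primaries are the vertices of an equilateral triangle $\mathcal T$ of side $1$, with total mass $1$ and center of mass at the origin. Put
\[
s_i=|q-a_i|^2,\qquad \psi(s)=\tfrac s2+s^{-1/2},\qquad g(s)=-2\psi'(s)=s^{-3/2}-1 .
\]
In the plane we then have
\begin{equation}\label{lagr}
U=-\sum_im_i\psi(s_i)+\text{const},\qquad \nabla U=\sum_im_i\,g(s_i)(q-a_i).
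\end{equation}
We shall show that each primary has a barrier passing through a critical point. Label the primaries so that the chosen one is $a_1$ and $m_2\ge m_3$. Write
\[
q=a_1+u(a_2-a_1)+w(a_3-a_1).
\]
The calculations behind the next lemma are carried out in the Appendix.

\begin{Lemma}\label{circle}
Let $0<r<1$. Every minimizer of $U$ on the circle $|q-a_1|=r$ satisfies $u>0$ and $w>0$. Exactly one minimizer satisfies $u\ge w$.
\end{Lemma}

In the sector $u,w>0$ with $|q-a_1|<1$, all $s_i$ are less than $1$, so all $g(s_i)$ are positive. By \eqref{lagr}, a critical point in this sector lies in the interior of $\mathcal T$.

\begin{Proposition}\label{saddle}
There are $d\in(0,1)$ and a critical point $\ell_1$ in the interior of $\mathcal T$ which minimizes $U$ on the circle $|q-a_1|=d$.
\end{Proposition}

\begin{proof}
Use polar coordinates about $a_1$, and let $\theta(r)$ be the minimizer with $u\ge w$. By uniqueness it depends continuously on $r$. The function $U(r,\theta(r))$ tends to $-\infty$ as $r\to0$ and as $r\to1$, so it has a maximum at some $r=d$. For every $r$,
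\[
U(r,\theta(r))\le U(d,\theta(d))\le U(d,\theta(r)).
\]
Letting $r\to d$ from either side gives $\partial_rU(d,\theta(d))=0$. The angular derivative vanishes as well.
\end{proof}

\begin{Lemma}\label{triangle}
Every component of $\{U<c\}\subset\R^2$ that meets $\mathcal T$ contains a primary.
\end{Lemma}

\begin{proof}
Otherwise the component would contain a local minimum of $U|_{\mathcal T}$ which is not a vertex. By \eqref{laplace} this point is not interior. It is not on an edge either, since there $-\nabla U$ points strictly into $\mathcal T$ by \eqref{lagr}.
\end{proof}

\begin{proof}[Proof of Theorem A in the Lagrange case]
Let $\ell_1,\ell_2,\ell_3$ be the critical points given by Proposition~\ref{saddle} for the three primaries. The corresponding circles are barriers at every level $c\le U(\ell_i)$.

We first make an observation. Suppose that a critical point $\ell$ minimizes $U$ on the barrier of $a_i$. Then $\ell$ is interior to $\mathcal T$, by Lemma~\ref{circle}. The Hessian at $\ell$ is nonnegative in the direction tangent to the barrier. So it is negative in the radial direction, by \eqref{laplace}. Thus $U<U(\ell)$ on both sides of $\ell$ along the radius. The inner side lies in the lobe of $a_i$ at level $U(\ell)$. The outer side lies in a different component of $\{U<U(\ell)\}$, which contains another primary by Lemma~\ref{triangle}.

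For $c\ge U(\ell_i)$, the component of $a_i$ therefore contains a second primary. For $c<U(\ell_i)$ the barrier is strict, and Theorem~B(i) applies. This proves (i).

For (ii), put $c_0=\min_iU(\ell_i)\ge c_1$. All three primaries have barriers at level $c_0$; let $O_1,O_2,O_3$ be their lobes. Let $\ell\in\overline O_i$ be a critical point. By Corollary~\ref{lobe} and the observation, $\ell$ also lies in $\overline O_j$ for some $j\ne i$. So it minimizes $U$ on two barriers. Their tangents at $\ell$ are distinct, because $\ell$ is not on the line through $a_i$ and $a_j$.

The planar Hessian at $\ell$ thus has negative trace and is nonnegative in two independent directions. Hence $\ell$ is a nondegenerate saddle, and its two cones belong to $O_i$ and $O_j$. It follows that $\overline O_1\cup\overline O_2\cup\overline O_3$ is a union of components of the Hill's region at level $c_0$. Theorem~B(ii) applies to each of them. Since every bounded component contains a primary, this proves (ii).
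\end{proof}

\section{Spiderwebs}

We use cylindrical coordinates $(r,\theta,z)$, with one ray of the spiderweb at $\theta=0$.

\subsection{Components with one primary}
We first show that
\begin{equation}\label{monotone}
\theta\,U_\theta>0\qquad\text{for }0<|\theta|<\pi/k,\ r>0 .
\end{equation}
This is a known property of polygonal potentials, cf.\ \cite{BE}. Each ring contributes to $-U$ a positive multiple of $\sum_{l=1}^k\big(A-B\cos(\theta-2\pi l/k)\big)^{-1/2}$, where $A\ge B>0$ do not depend on $\theta$. By the formula $s^{-1/2}=\frac1\pi\int_0^\infty t^{-1/2}(s+t)^{-1}dt$, the function $(A-B\cos\theta)^{-1/2}$ is a positive superposition of the Poisson kernels $P_\varrho(\theta)=\sum_{j\in\mathbb Z}\varrho^{|j|}e^{ij\theta}$ with $0<\varrho<1$. Finally,
\[
\sum_{l=1}^kP_\varrho(\theta-2\pi l/k)=kP_{\varrho^k}(k\theta),
\]
which is even and has negative derivative on $(0,\pi/k)$. This proves \eqref{monotone}.

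\begin{proof}[Proof of Theorem C(i)]
Suppose first that the primary in $\K$ is the central one. The segment joining it to the nearest primary on the ray $\theta=0$ must contain a point with $U>c$. By \eqref{monotone}, the circle through this point is a strict barrier, and Theorem~B(i) applies.

Otherwise we may assume that the primary lies on the ray $\theta=0$. Then $\K$ misses the planes of symmetry through $\theta=\pm\pi/k$, since it does not contain the mirror images of the primary. So $\K\subset\{r>0,\ |\theta|<\pi/k\}$. The angular momentum $L=q_1p_2-q_2p_1$ satisfies $\dot L=-U_\theta$, and therefore
\[
\lambda(X_H)=\dot r^2+\dot z^2+L\dot\theta=\dot r^2+\dot z^2+\theta U_\theta+\tfrac d{dt}(\theta L).
\]
The function $\theta L$ tends to $0$ at the collision. By \eqref{monotone}, Lemma~\ref{nonneg} applies.
\end{proof}

\subsection{A compact level which is not of contact type}
We surround a central mass by two light rings, with the heavier ring outside. The neck between the center and the rings then opens at a lower energy than the neck to infinity. In the inner neck we find two slow orbits that circle the center in opposite directions.

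Put $\delta=k^{-1/2}$, $t_1=-2$ and $t_2=1$. Place a mass $1$ at the origin. For $j=1,2$, place $k$ masses $\pi\sigma_j\delta^2/k$ on the circle of radius $R_j=1+\delta t_j$. In the plane,
\[
-U=\varphi(r)+\delta^2(\sigma_1V_1+\sigma_2V_2),
\]
where
\[
\varphi(r)=\frac{r^2}2+\frac1r,\qquad V_j=\frac\pi k\sum_{l=1}^k\frac1{|q-R_je^{2\pi il/k}|}.
\]
We write $r=1+\delta t$. All limits below are for $k\to\infty$.

\smallskip
\textbf{Step 1:} \emph{Uniformly in $\theta$, and for $t$ in compact subsets of $\R\setminus\{t_j\}$,}
\begin{equation}\label{ring}
V_j=\log\frac8\delta-\log|t-t_j|+o(1),\qquad \delta\,\partial_rV_j=-\frac1{t-t_j}+o(1),\qquad \delta\,\partial_\theta V_j=o(1).
\end{equation}

Indeed, $V_j$ is a Riemann sum for
\[
\overline V_j=\frac12\int_{-\pi}^{\pi}\big((r-R_j)^2+4rR_j\sin^2\tfrac\phi2\big)^{-1/2}d\phi .
\]
We bound the error by the mesh times the total variation of the integrand. This gives $V_j-\overline V_j=O\big(1/(k|r-R_j|)\big)$ for all $r\ne R_j$. In the stated range of $t$ it also gives $\nabla(V_j-\overline V_j)=O(1/(k\delta^2))=O(1)$.

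For $\overline V_j$, the first formula is the logarithmic asymptotics of the complete elliptic integral. The second follows by differentiating and substituting $\phi=\delta\tau$, which leads to $-\frac12\int_\R(t-t_j)\big((t-t_j)^2+\tau^2\big)^{-3/2}d\tau$. The third is trivial.

\smallskip
\textbf{Step 2:} \emph{For large $k$ there are $\sigma_1=9+o(1)$ and $\sigma_2=18+o(1)$ for which the spiderweb is a relative equilibrium.}

By symmetry, only the radial equations for the two rings have to be solved. With $\{j,j'\}=\{1,2\}$ they read
\[
\varphi'(R_j)+\delta^2\sigma_{j'}\,\partial_rV_{j'}(R_j,0)-\delta^2\sigma_j\,\frac{\pi}{k}\sum_{l=1}^{k-1}\frac1{4R_j^2\sin(\pi l/k)}=0 .
\]
The coefficient of $\sigma_j$ is $O(\delta^2\log k)=o(\delta)$. After division by $\delta$, this linear system converges to the nonsingular system $-6+\sigma_2/3=0$, $3-\sigma_1/3=0$.

\smallskip
\textbf{Step 3:} \emph{The Hill's region.}

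Put
\[
W(t)=\tfrac32t^2-9\log|t+2|-18\log|t-1| ,
\]
and consider the energies
\[
c=-\tfrac32-\delta^2(\sigma_1+\sigma_2)\log\tfrac8\delta+\delta^2e,\qquad e\in[12.5,\,12.6].
\]
By Sard's theorem and the compactness of the critical set, they include an open interval of regular values. By \eqref{ring}, locally uniformly for $t\ne t_1,t_2$,
\begin{equation}\label{limit}
c-U=\delta^2\big(W(t)+e+o(1)\big),\qquad -U_r=\delta\big(W'(t)+o(1)\big),\qquad U_\theta=o(\delta).
\end{equation}
We need the following values, where $W$ is rounded to two decimals.
\[
\begin{array}{c|cccc}
t&-4&-3.5&-3&3\\\hline
W&-11.21&-12.35&-11.45&-13.46\\
W'&-3.9&-0.5&4.5&
\end{array}
\]
Since $W(3)+e<0$, the circle $t=3$ lies outside the Hill's region. So the component $\K$ of the central mass is bounded.

We claim that $U<c$ on the disk $D=\{t\le-2.5\}$. We have $W''\ge3$, so $W\ge W(-3.5)-\frac1{24}>-12.4$ on $(-\infty,-2)$. By \eqref{limit}, this proves the claim on every fixed interval $-T\le t\le-2.5$.

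For $t\le-T$ we use the bound $\varphi\ge\frac32+\frac32\delta^2t^2$. Since $rR_j\le1$ there, we also have
\[
\overline V_j\ge\int_0^\pi\frac{d\phi}{\delta|t-t_j|+\phi}\ge\log\frac{\pi}{\delta|t-t_j|}.
\]
Together with the error bound of Step~1, this yields $c-U\ge\delta^2\big(\frac32t^2-C\log|t|-C\big)$, with $C$ independent of $k$. The right side is positive if $T$ is large.

\smallskip
\textbf{Step 4:} \emph{Two periodic orbits.}

Fix $t_0\in[-4,-3]$ and a sign $\pm$. Start a planar orbit of energy $c$ at $r=1+\delta t_0$, $\theta=0$, with $\dot r=0$ and $\pm\dot\theta>0$. By \eqref{limit}, its speed is comparable to $\delta$ and its acceleration is $O(\delta)$. So it crosses the ray $\theta=\pm\pi/k=\pm\pi\delta^2$ transversally after a time $O(\delta)$. During this time the velocity and the variable $t$ change by $O(\delta^2)$. The radial equation $\ddot r=r\dot\theta^2+2r\dot\theta-U_r$ therefore gives, along the whole arc,
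\[
\ddot r=\delta\big(F_\pm(t_0)+o(1)\big),\qquad F_\pm=W'\pm2\sqrt{2(W+e)} .
\]
From the table, $2\sqrt{2(W+e)}$ is less than $3.4$ at $t=-4$, greater than $1$ at $t=-3.5$, and less than $3.1$ at $t=-3$. Hence
\[
F_+(-4)<0<F_+(-3.5),\qquad F_-(-3.5)<0<F_-(-3).
\]
By the intermediate value theorem, for each sign there is a $t_0$ such that $\dot r=0$ on arrival at $\theta=\pm\pi/k$.

The reflections in the lines $\theta=0$ and $\theta=\pm\pi/k$, combined with time reversal, are symmetries of the problem. They continue the arc to a periodic orbit $\gamma_\pm$, which lies over $D$ and goes once around the origin. Its action is
\[
\int_{\gamma_\pm}\lambda=\int_{\gamma_\pm}\big(|v|\,|dq|+r^2d\theta\big)=\pm2\pi+O(\delta).
\]
By Lemma~\ref{torsion}, both orbits are torsion in the homology of the planar hypersurface. The same is then true in the spatial hypersurface, which contains the planar one. Lemma~\ref{obstruct} now proves Theorem~C(ii). \hfill$\square$

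\appendix
\section{Computations}

Here we prove Lemma~\ref{circle}. On the circle $u^2+uw+w^2=r^2$ we have
\[
s_2=1+r^2-2u-w,\qquad s_3=1+r^2-u-2w,\qquad s_3-s_2=u-w .
\]
We write $g_j=g(s_j)$. Parametrize the circle by $u'=-(u+2w)$ and $w'=2u+w$. Then $s_2'=3w$ and $s_3'=-3u$, so
\begin{equation}\label{tangent}
U'=\tfrac32\,(m_2g_2w-m_3g_3u).
\end{equation}
We shall use twice that, for $0<A<B$,
\begin{equation}\label{compare}
\psi(A^2)>\psi(B^2)\iff AB(A+B)<2 .
\end{equation}

\subsection{Location of the minimizers}
Let $q$ minimize $U$ on the circle, so that $U'=0$ at $q$.

Suppose that $w\le0<u$. If $w=0$, then \eqref{tangent} gives $s_3=1$, whereas $s_3=1-r+r^2<1$. So $w<0$. Since $g_2>g_3$, equation \eqref{tangent} forces $g_2>0>g_3$. In particular $s_2<1$.

Take coordinates with $a_1=(0,0)$, $a_2=(1,0)$ and $a_3=(\frac12,\frac{\sqrt3}2)$. The lens $\{s_1<1,\ s_2<1\}$ lies inside the ellipse $4(x-\frac12)^2+y^2<1$. For $x\ge\frac12$ this follows from $y^2<1-x^2$ and $(3x-1)(x-1)<0$, and for $x\le\frac12$ it follows by symmetry. The ellipse has foci $(\frac12,\pm\frac{\sqrt3}2)$ and major axis $2$. So the distances $A<B$ from $q$ to the foci satisfy $A+B<2$. By \eqref{compare}, reflecting $q$ in the $x$-axis lowers $U$, a contradiction. The case $u\le0<w$ is excluded in the same way.

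Suppose next that $u,w\le0$. Then
\[
s_2=1+r^2+2r\cos\alpha,\qquad s_3=1+r^2+2r\cos\beta,
\]
with $\alpha,\beta\ge0$ and $\alpha+\beta=\pi/3$. Since $\psi$ increases on $[1,\infty)$ and $m_2\ge m_3$, we may assume $\alpha\le\beta$.

If $r\ge\frac34$, we use the sum $\sum_{j=2,3}m_j(\psi(s_j)-\frac32)$, whose terms are nonnegative. At $q$ it is at most $2m_2(\psi(4)-\frac32)=2m_2$. At the point of the circle on the edge $a_1a_2$ it is at least $m_2(\psi(\frac1{16})-\frac32)>2m_2$. So $q$ is not a minimizer.

If $r\le\frac34$, we compare $q$ with the antipodal point $q^*$ of the circle. We have
\[
U(q)-U(q^*)=m_2D(\cos\alpha)+m_3D(\cos\beta),
\]
where $D(t)=\psi(1+r^2-2rt)-\psi(1+r^2+2rt)$. By the binomial series, $D(t)=tE(t^2)$ with $E$ increasing and convex on $[0,1]$. Now $\cos^2\alpha\ge\frac34$ and $\cos^3\alpha+\cos^3\beta=\frac34(\cos\alpha+\cos\beta)$. Monotonicity and Jensen's inequality therefore give
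\[
D(\cos\alpha)\ge E(\tfrac34)\cos\alpha,\qquad D(\cos\alpha)+D(\cos\beta)\ge E(\tfrac34)(\cos\alpha+\cos\beta).
\]
It remains to see that $E(\frac34)>0$. Let $A^2$ and $B^2$ be $1+r^2\mp\sqrt3\,r$. Then $(AB)^2=1-r^2+r^4<1$, and
\[
\big(AB(A+B)\big)^2=2(1+r^6)+2(AB)^3<4+2r^2(r^4+r^2-1)<4 .
\]
So $E(\frac34)>0$ by \eqref{compare}. Thus $U(q)>U(q^*)$, again a contradiction.

Hence every minimizer has $u,w>0$. In this sector $s_2,s_3<1$, and $\psi$ decreases on $(0,1)$. If $u<w$, then interchanging $u$ and $w$ does not increase $U$. So some minimizer has $u\ge w$.

\subsection{Uniqueness}
Between two minimizers with $u\ge w$ there would be a local maximum with $u>w>0$. It therefore suffices to show that $U''>0$ at every point with $u>w>0$ and $U'=0$.

Put $\Lambda=-g'/g$ and $\Lambda_j=\Lambda(s_j)$, and write $u/w=e^\Delta$ with $\Delta>0$. At such a point, \eqref{tangent} and $m_2\ge m_3$ give
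\begin{equation}\label{hyp}
\int_{s_2}^{s_3}\Lambda\,ds=\log\frac{g_2}{g_3}\le\Delta .
\end{equation}
Differentiating \eqref{tangent}, we find
\[
U''=\tfrac32m_2g_2w\,\big[2(e^\Delta+1+e^{-\Delta})-3(w\Lambda_2+u\Lambda_3)\big].
\]
We multiply the bracket by $(u-w)/\sqrt{uw}$ and use $u-w=s_3-s_2$. The claim $U''>0$ becomes
\begin{equation}\label{goal}
J:=(s_3-s_2)\big(e^{-\Delta/2}\Lambda_2+e^{\Delta/2}\Lambda_3\big)<\tfrac43\sinh\tfrac{3\Delta}2 .
\end{equation}

\textbf{Step 1:} \emph{We have $\Lambda(s)=\frac1{1-s}+\frac{\nu(s)}s$, where $\nu\ge\frac54$ is a decreasing concave function of $\log s$.}

We have $\Lambda=3/\big(2s(1-s^{3/2})\big)$. With $s=e^{-t}$ this gives
\[
\nu=\tfrac54+\tfrac34\coth\tfrac{3t}4-\tfrac12\coth\tfrac t2 ,
\]
which tends to $\frac54$ as $t\to0$. It increases in $t$, because $y/\sinh y$ decreases. Its second derivative in $t$ is $2t^{-3}\big(h(\frac{3t}4)-h(\frac t2)\big)$, where $h(y)=y^3\cosh y/\sinh^3y$. This is negative, because
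\[
y\sinh y\cosh y\,(\log h)'=\tfrac32\sinh2y-y(2+\cosh2y)
\]
has only nonpositive Taylor coefficients and does not vanish identically.

\smallskip
Now put
\[
x=\log\frac{1-s_2}{1-s_3},\qquad z=\log\frac{s_3}{s_2},
\]
and let $\bar\nu$ be the mean of $\nu$ over $[s_2,s_3]$ with respect to $\log s$. Then \eqref{hyp} says that $x+\bar\nu z\le\Delta$. In particular $z\le\Delta$.

\smallskip
\textbf{Step 2:} \emph{We have $x\le\Delta/2$.}

Let $\sigma=u+w$, so that $r\le\min(\sigma,1)$. If $\sigma\le\frac12$, then $b:=\sigma-r^2\ge\sigma/2\ge\sqrt{uw}$, and
\[
e^x=\frac{u+b}{w+b}\le\frac{u+\sqrt{uw}}{w+\sqrt{uw}}=e^{\Delta/2}.
\]
If $\sigma\ge\frac12$, then $s_2+s_3-1=1+2r^2-3\sigma\le0$. Hence $s_2(1-s_2)\le s_3(1-s_3)$, that is, $x\le z$. So $2x\le x+\bar\nu z\le\Delta$.

\smallskip
\textbf{Step 3:} \emph{Proof of \eqref{goal}.}

By Step~1,
\begin{align*}
J={}&e^{\Delta/2}(e^x-1)+e^{-\Delta/2}(1-e^{-x})\\
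&+\nu(s_3)\,e^{\Delta/2}(1-e^{-z})+\nu(s_2)\,e^{-\Delta/2}(e^z-1).
\end{align*}
Since $z\le\Delta$, the smaller value $\nu(s_3)$ carries the larger weight. Also $\nu(s_2)+\nu(s_3)\le2\bar\nu$ by concavity. So replacing both values by $\bar\nu$ does not decrease the right side. Using Step~2, we obtain
\begin{align*}
J&\le2\int_0^x\cosh\big(\tfrac\Delta2+\xi\big)\,d\xi+2\bar\nu\int_0^z\cosh\big(\tfrac\Delta2-\xi\big)\,d\xi\\
&\le2x\cosh\Delta+2(\Delta-x)\cosh\tfrac\Delta2\ \le\ \Delta\big(\cosh\Delta+\cosh\tfrac\Delta2\big).
\end{align*}
Finally we compare Taylor coefficients with those of $\frac43\sinh\frac{3\Delta}2$. The linear terms agree, and for the coefficient of $\Delta^{2j+1}$ with $j\ge1$ we use $(2j+1)(4^j+1)<2\cdot9^j$. This proves \eqref{goal}, and with it Lemma~\ref{circle}. \hfill$\square$

\end{document}
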